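\documentclass[aps,12pt,twoside]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Limits of the illusion of quantum speed-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum oracle can look classical in several bases, and a good choice of basis is known to remove the Bernstein-Vazirani speed-up. We determine how far this effect can go. For every problem with a permutation oracle on $w$ qubits, a change of basis, entangled or not, lowers the classical query complexity by a factor of at most $w$, and this factor is attained. We classify all classical counterparts of the standard oracle. For one-bit outputs we obtain a sharp trade-off between the usual and the optimal classical complexity, and we construct the optimal counterpart for every total function. The Grover, Deutsch-Jozsa and Simon speed-ups turn out to be genuine, and a genuine speed-up is possible without entanglement.
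\end{abstract}

\maketitle

Much of the evidence for the power of quantum computers comes from counting oracle calls. A unitary oracle is compared with a classical one that obeys the same rule in the computational basis. W\'ojcik and Chhajlany \cite{wc1} pointed out that another basis may give another classical counterpart (CCP) of the same unitary. In the Bernstein-Vazirani problem \cite{bv,cleve} one such CCP yields the answer in a single query (see also \cite{mermin,chmura}). They concluded that every oracle proof of speed-up needs re-examination, and they posed the problem of finding the optimal CCP. In a sequel \cite{wc2} they called a speed-up \emph{genuine} if it survives comparison with that CCP. There they also removed the speed-up for parity and classified the CCPs of two-qubit unitaries. They left the Grover and Deutsch-Jozsa problems undecided, and suggested that genuine speed-up requires entanglement. The dependence of speed-up on the form of oracle access has since been studied in \cite{jl,svozil}, but we know of no earlier bound that covers all CCPs of a many-qubit oracle.

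We show here that the illusion has a sharp limit. For any problem posed with the standard oracle of a function on $n$ bits, no CCP saves more than a factor $n+1$. We also find all CCPs of that oracle, decide the two open examples, and disprove the suggested link with entanglement.

Let us begin with an example. The standard oracle of $f:\{0,1\}^n\to\{0,1\}^m$ is
\begin{gather}
U_f|x\rangle|y\rangle=|x\rangle|y\oplus f(x)\rangle ,
\label{std}
\end{gather}
and a standard classical query returns $f(x)$ at one of the $N=2^n$ positions. Take $m=1$ and $1\le d\le n$. Split $x=(i,z)$ with $z\in\{0,1\}^d$, so that $i$ takes $T=2^{n-d}$ values. We are promised that
\begin{gather}
f(i,z)=a_i\oplus k_i\cdot z ,
\label{ex}
\end{gather}
and must find all the strings $k_i$. Write $|\hat u\rangle$ for the Hadamard transform of $|u\rangle$. Then
\begin{gather}
U_f|i\rangle|\hat u\rangle|\hat c\rangle=(-1)^{ca_i}\,|i\rangle|\widehat{u\oplus ck_i}\rangle|\hat c\rangle ,
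\end{gather}
so this product basis defines a CCP that solves the problem in $T$ queries.

With standard queries the cost is
\begin{gather}
T(d+1)=T\log_2(2N/T).
\label{excost}
\end{gather}
This many clearly suffice. With fewer, some $i$ is queried at no more than $d$ points $z$, and a nonconstant affine function vanishes on these points. Adding it to $f(i,\cdot)$ changes $k_i$ and preserves all the answers. On a uniformly random instance the success probability is therefore at most $1/2$. The case $d=n$ is the affine Bernstein-Vazirani problem of \cite{wc2}, and $d=1$ is the pairing used there for parity. We shall see that these examples are extremal.

In general, a problem consists of a finite set $\mathcal F$ of instances, a unitary $U_f$ on a finite-dimensional space $\mathcal H$ for each $f\in\mathcal F$, and a nonconstant function $F(f)$ to be computed. A CCP is given by two orthonormal bases $\{b_i\}$ and $\{b'_i\}$, independent of $f$, such that
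\begin{gather}
U_f\,b_i=\theta_f(i)\,b'_{O_f(i)},\qquad |\theta_f(i)|=1,
\label{ccp}
\end{gather}
for all $f$ and $i$. The query $i$ returns $O_f(i)$. References \cite{wc1,wc2} use product bases, and we admit entangled ones as well. We write $C^*$ for the least query complexity of $F$ over all CCPs. Complexity may mean either deterministic complexity or randomized complexity with error $1/3$. Our statements hold for both unless one is named.

A \emph{CCP algorithm} has still more freedom. It may choose a new CCP for every query, and may attach a finite ancilla $\mathcal K$, with bases of $\mathcal H\otimes\mathcal K$ and with $U_f\otimes I$ in Eq.~(\ref{ccp}). We omit the factor $I$ below.

We compare these with a \emph{reference oracle}. Suppose that $\mathcal H=\bigoplus_x\mathcal H_x$ is an orthogonal sum of $M\ge2$ blocks, and that the group $\Gamma$ generated by all $U_{f'}^{-1}U_f$ permutes the blocks. A reference query at $x$ returns the restriction of $U_f$ to $\mathcal H_x$. Let $C$ be the complexity of $F$ with such queries. There are three main cases.
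\begin{itemize}
\item[(a)] For the oracle (\ref{std}) the blocks are $|x\rangle\otimes\mathbb C^{2^m}$. Here $M=N$, and a reference query is a standard query.
\item[(b)] If the $U_f$ are permutation matrices on $w$ qubits, the blocks are the coordinate lines. Here $M=2^w$, and a reference query evaluates the permutation at one point.
\item[(c)] Any CCP of any unitary oracle on $w$ qubits is a reference oracle with blocks $\mathbb Cb_i$ and $M=2^w$, provided that it also reports the phase $\theta_f(i)$.
\end{itemize}
Our main result is the following.

\medskip
(I) \emph{For every query to every CCP, with or without an ancilla, there is a fixed set of at most $1+\lfloor\log_2M\rfloor$ reference queries that determines both the answer and its phase. In case (b), $w$ queries suffice. In particular,}
\begin{gather}
\frac{C}{n+1}\le C^*\le C\quad\text{in case (a)},\qquad
\frac{C}{w}\le C^*\le C\quad\text{in case (b)}.
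\label{main}
\end{gather}

The proof uses a halving argument related to the usual bound on the base size of a permutation group, whose role in oracle problems is explained in \cite{cp}. We halve the orbit of a single vector, rather than the whole group. Absorb the ancilla into the blocks, and let $P_x$ be the projector onto block $x$. For a subgroup $H\subseteq\Gamma$, let $H_x$ consist of the elements that act as the identity on that block. By unitarity, $P_xg=P_x$ for $g\in H_x$.

We claim that if the orbit $Hv$ of a vector $v$ is finite and has more than one element, then
\begin{gather}
|H_xv|\le\tfrac12|Hv|\quad\text{for some }x.
\label{half}
\end{gather}
Indeed, two vectors of $Hv$ differ in some block $y$. Sort the vectors $u\in Hv$ by the value of $P_yu$. There are at least two classes, so one of them contains at most half of the orbit. Take $u=hv$ in that class. The whole orbit $H_yu$ lies in the same class. Define $x$ by $\mathcal H_x=h^{-1}\mathcal H_y$. Then $H_x=h^{-1}H_yh$ and $H_xv=h^{-1}H_yu$, which proves (\ref{half}).

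Now let $v=b_i$ be the queried vector. By Eq.~(\ref{ccp}), $\Gamma$ permutes the lines $\mathbb Cb_j$. Take any $x$ with $P_xv\ne0$. All vectors $u\in\Gamma_xv$ have the same nonzero component $P_xu=P_xv$, so no two of them are proportional. They are therefore orthonormal. Each has inner product $\|P_xv\|^2$ with $P_xv$, and Bessel's inequality gives
\begin{gather}
|\Gamma_xv|\;\|P_xv\|^2\le1 .
\label{bessel}
\end{gather}
Choose $x$ with $\|P_xv\|^2\ge1/M$, so that $|\Gamma_xv|\le M$. At most $\lfloor\log_2M\rfloor$ applications of (\ref{half}) reduce the orbit to $\{v\}$. We obtain a set $S$ of at most $1+\lfloor\log_2M\rfloor$ blocks such that every element of $\Gamma$ acting as the identity on these blocks fixes $v$. If $f$ and $f'$ give the same reference answers on $S$, then $U_{f'}^{-1}U_f$ is such an element, and $U_fv=U_{f'}v$. Hence these answers determine $U_fv$.

In case (b) write $v=\sum_x|x\rangle\otimes v_x$. If $|\Gamma_xv|<M$ for some $x$ with $v_x\neq0$, we start from that $x$ and use at most $1+(w-1)$ queries. Suppose there is no such $x$. Then (\ref{bessel}) forces $\|v_x\|^2=1/M$ and $|\Gamma_xv|=M$ for every $x$. Equality in Bessel's inequality gives
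\begin{gather}
P_xv=\frac1M\sum_{u\in\Gamma_xv}u .
\end{gather}
Apply the map $\tau=\sum_y\langle y|\otimes I$, which satisfies $\tau g=\tau$ for every permutation matrix $g$. We get $v_x=\tau v$ for every $x$. Thus $\Gamma$ fixes $v$, contrary to $|\Gamma_xv|=M\ge2$. Finally, the upper bounds in (\ref{main}) hold because the computational basis gives a CCP. This completes the proof of (I).

Example (\ref{ex}) with $d=n$ has $C^*=1$ and $C=n+1=w$, so both lower bounds in (\ref{main}) are attained. The bound in (a) does not depend on the output length $m$. It implies that every speed-up growing faster than $n$ is genuine. For instance, Forrelation takes one quantum query and $\Omega(\sqrt N/\log N)$ randomized standard queries \cite{aa}, so every CCP algorithm needs $\Omega(\sqrt N/\log^2N)$ queries.

Case (c) shows that, once phases are reported, any two CCPs of a $w$-qubit oracle simulate each other at a cost of $w+1$. Any one of them is then optimal up to this factor. The phase oracle $|x\rangle\mapsto(-1)^{a\oplus k\cdot x}|x\rangle$ attains the factor. The phases cannot be omitted, because they can hide information from a classical user \cite{machta}. For Boolean $F$, the oracle $U_f\otimes\sigma_z^{F(f)}$ is no more helpful than $U_f$ in the computational basis, yet it gives $F$ in one query when its last qubit is rotated.

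For the standard oracle we can list all the CCPs. Fix $f_0\in\mathcal F$, and let $E$ be the vector space over $\mathbb F_2$ spanned by the functions $f\oplus f_0$, $f\in\mathcal F$. Then $\Gamma=\{U_h:h\in E\}$. The vectors $|x\rangle|\hat c\rangle$ form a joint eigenbasis of $\Gamma$, with eigenvalues $(-1)^{\lambda_{x,c}(h)}$, where
\begin{gather}
\lambda_{x,c}(h)=c\cdot h(x).
\end{gather}
Let $\Lambda$ be the list of these $2^{n+m}$ linear forms on $E$, with repetitions. If an ancilla is present, each entry is repeated $\dim\mathcal K$ times. By a \emph{flat} we mean a coset $a+L$ of a subspace $L$ of the dual space $E^*$, with each of its points taken once.

\medskip
(II) \emph{Every CCP of the oracle (\ref{std}) determines a partition of $\Lambda$ into flats, and every such partition comes from a CCP. Up to relabelling, a query selects one flat $a+L$ of the partition and returns exactly the values $\ell(f\oplus f_0)$, $\ell\in L$.}
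\medskip

This is an application of induced characters \cite{serre}, which we spell out. Since $U_f=U_{f_0}U_{f\oplus f_0}$, the answer to a query $b=b_i$ is equivalent to the line spanned by $U_{f\oplus f_0}b$. Let $E_0\subseteq E$ be the stabilizer of the line $\mathbb Cb$, and let $L$ consist of the forms vanishing on $E_0$. The lines in the orbit of $\mathbb Cb$ correspond to the cosets of $E_0$, so the answer is equivalent to the stated values. As $\Gamma$ is abelian, $L$ is the same throughout the orbit.

For $h\in E_0$ we have $U_hb=(-1)^{\alpha(h)}b$, with $\alpha$ linear. The extensions $\lambda$ of $\alpha$ to $E$ form a coset of $L$. For each of them, $\sum_{h\in E}(-1)^{\lambda(h)}U_hb$ is a joint eigenvector with form $\lambda$. It is nonzero, because its overlap with $b$ is $|E_0|$. These $|L|$ eigenvectors fill the span of the orbit, which has dimension $|E/E_0|=|L|$. The orbits partition the basis, so these cosets partition $\Lambda$.

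Conversely, given a partition, let $\xi_\lambda$ be the eigenvector attached to an entry $\lambda$ of $\Lambda$. For each flat $a+L$ and each $z\in L^*$ put
\begin{gather}
b_z=|L|^{-1/2}\sum_{\ell\in L}(-1)^{z(\ell)}\xi_{a+\ell},\qquad b'_z=U_{f_0}b_z .
\end{gather}
These are orthonormal bases, and $U_hb_z=(-1)^{a(h)}b_{z+\tilde h}$, where $\tilde h(\ell)=\ell(h)$. This proves (II).

Now take $m=1$ and write $e_x=\lambda_{x,1}$. The list $\Lambda$ consists of the $N$ forms $e_x$ and $N$ zeros. The bound (\ref{main}) can then be sharpened.

\medskip
(III) \emph{For $m=1$, a CCP algorithm making at most $T\le N$ queries can be simulated with at most $T\log_2(2N/T)$ standard queries. Hence, for every promise problem,}
\begin{gather}
C\le C^*\log_2\frac{2N}{C^*}.
\label{trade}
\end{gather}
\emph{Equality occurs for each of the values $C^*=1,2,4,\ldots,N/2$. Moreover, $C=(n+1)C^*$ is possible only if, after a relabelling of the positions, every $f\oplus f_0$ is affine.}
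\medskip

In the simulation, let $W$ be the span of the $e_x$ over the positions queried so far. All forms in $W$ have known values on $f\oplus f_0$. When the algorithm selects a flat $A$, choose $r$ points of $A$ that form a basis of $(W+\operatorname{span}A)/W$. They are nonzero, so they have the form $e_x$. Query these $r$ positions. The new span $W'$ contains $A$, so the answer is known.

If $r\ge1$, consider the sums of an odd number of the chosen points. There are $2^{r-1}$ of them, they are distinct, and they lie in $A$ and in $W'\setminus W$. Each is therefore some $e_x$, and none is counted in any other step. If $r_1,\ldots,r_t$ are the nonzero values of $r$ during a run, then
\begin{gather}
\sum_{j=1}^t2^{r_j-1}\le N,\qquad\text{and so}\qquad \sum_{j=1}^tr_j\le t\log_2\frac{2N}{t}
\end{gather}
by the inequality of arithmetic and geometric means. The function $t\log_2(2N/t)$ is strictly increasing for $t\le N/2$, which proves the bound for $T\le N/2$. For $N/2\le T\le N$ this function is at least $N$, and no position is queried twice.

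Equality in (\ref{trade}) follows from example (\ref{ex}) and Eq.~(\ref{excost}). Finally, $C=(n+1)C^*$ forces $C^*=1$ and a flat with $r=n+1$. The $N$ odd sums are then all the forms $e_x$. These make up an $n$-dimensional flat, whose affine coordinates give the required relabelling. This proves (III).

Thus the effect found in \cite{wc1} reaches its full strength only on affine promises. At the other end, Eq.~(\ref{trade}) shows that a classical complexity of order $N$ stays of order $N$ in every basis.

For several familiar problems almost nothing can be gained. For any $m$, say that a promise has \emph{no short relations} if an identity $\sum_{x\in Y}\lambda_{x,c_x}=0$ on $E$, with $|Y|\le4$, forces all $c_x$ to vanish.

\medskip
(IV) \emph{If the promise has no short relations, every flat in $\Lambda$ either has at most two points or consists of forms $\lambda_{x,c}$ with a single $x$. Every CCP query can then be answered with two standard queries, and $C^*\ge C/2$.}
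\medskip

Under this hypothesis the forms with $c\ne0$ are distinct and nonzero. In a flat with more than two points, any two points belong to a set of four distinct points with sum zero. By the hypothesis, the vectors $c$ of these four points cancel separately at each position. Distinct nonzero vectors can cancel only in groups of three or more, so only one position occurs. The claim about queries now follows from (II).

The hypothesis holds whenever $E$ contains all functions. It also holds in Simon's problem \cite{simon} for $m=n\ge3$. There $f(x)=f(x')$ exactly when $x\oplus x'\in\{0,s\}$, and we must decide whether $s=0$. Suppose that $c_x\ne0$ for some $x\in Y$, and take an injective $f$. Among the $2^{n-1}\ge4$ values $y$ with $c_x\cdot y\ne c_x\cdot f(x)$, at least one is not taken by $f$ on $Y\setminus\{x\}$. Exchanging the output values $y$ and $f(x)$ gives another injective function $f'$, and $f\oplus f'\in E$ violates the supposed identity. Simon's problem takes $O(n)$ quantum queries and $\Theta(2^{n/2})$ randomized standard queries \cite{simon,dewolf}. Hence $C^*=\Theta(2^{n/2})$ for randomized algorithms, and the exponential speed-up is genuine.

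For $m=1$ and no short relations, (II) and (IV) give a simple description of the CCPs without an ancilla. Each $e_x$ is paired with a zero, is paired with another $e_{x'}$, or stands alone. The CCP therefore offers some single values $f(x)$ and some parities $f(x)\oplus f(x')$, all on disjoint sets of positions. Every such arrangement occurs. This lets us find the optimal CCP whenever there is no promise.

Let $F$ be defined on all $f:\{0,1\}^n\to\{0,1\}$. Call a position \emph{relevant} if flipping its value can change $F$. Call two positions \emph{twins} if flipping both values never changes $F$. The flips that preserve $F$ form a group, so the relevant positions fall into classes of mutual twins, and no relevant position is the twin of an irrelevant one.

\medskip
(V) \emph{In each class of relevant twins, pair up the positions so that at most one is left over. The CCP offering the parities of these pairs and the leftover values is optimal for $F$. In particular, $C^*=C$ if no two relevant positions are twins, and this is so for every monotone Boolean $F$.}
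\medskip

Consider any CCP with which $F$ can be computed. A flip that changes none of its answers cannot change $F$. So paired positions are twins, and every relevant position occurs in a pair or as a single value. A class of size $s$ therefore supplies at least $\lceil s/2\rceil$ answer bits. The answer bits are unconstrained, and $F$ depends only on their sum modulo 2 within each class. Fixing the surplus bits to zero leaves exactly the problem faced with the CCP in (V). That CCP is therefore at least as good.

For monotone $F$, let $\delta_x$ be the indicator function of a relevant position $x$. Choose $f$ with $f(x)=0$, $F(f)=0$ and $F(f\oplus\delta_x)=1$. If $x'\neq x$ is a twin of $x$, then $F(f\oplus\delta_{x'})=1$, and monotonicity gives $f(x')=0$. It then gives $F(f\oplus\delta_x\oplus\delta_{x'})=1\neq F(f)$, a contradiction. This proves (V).

In particular, no CCP saves even one query in deciding whether a marked item exists, which is Grover's problem \cite{grover}. By (IV), every other separation for a total function, including the nearly quartic one reported in \cite{quartic}, survives within a factor of two.

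The other example left open in \cite{wc2} is the Deutsch-Jozsa problem \cite{dj} of distinguishing constant from balanced functions without error. Let $n\ge3$. Here $E$ contains every $\delta_x\oplus\delta_{x'}$ and $N>4$, so there are no short relations. Run a deterministic algorithm for any CCP without an ancilla on $f=0$, and suppose it makes at most $N/2$ queries. At least $N/2$ positions have not been read singly. They consist of disjoint queried pairs and untouched positions. As $N/2$ is even, some union of these pairs and untouched positions has size exactly $N/2$. Its indicator function is balanced and gives the same answers. Therefore the deterministic complexities are
\begin{gather}
C^*=C=N/2+1 ,
\end{gather}
and the speed-up is not diminished at all.

We turn to entanglement. The Bernstein-Vazirani algorithm uses none \cite{meyer}, and its speed-up is not genuine. Call an algorithm \emph{unentangled} if, on every instance, its qubits are in a pure product state before and after each step. The link suggested in \cite{wc2} holds for one query and fails for two.

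\medskip
(VI) \emph{Let $m=1$. A problem solved by an unentangled one-query algorithm has $C^*=1$. There is, however, a problem solved exactly by an unentangled two-query algorithm for which every CCP algorithm needs at least $n-1$ queries.}
\medskip

For the first claim, the state of the address register before the query is supported on a subcube $Y$, with nonzero amplitude at each of its points. If the target qubit is $|\hat0\rangle$, the query does nothing. If it is $|\hat1\rangle$, the output is a product state only if $(-1)^{f(x)}$ factorizes on $Y$. Every $f\in\mathcal F$ is then affine on $Y$, so $\{e_x:x\in Y\}$ is a flat. Complete it to a partition with one-point flats. By (II), one query to this CCP gives $f$ on $Y$ up to an additive constant, and hence the output state up to a sign. For any other target state, the output is a product state only if $f$ is constant on $Y$, and one standard query determines it. In each case the output state determines $F(f)$.

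For the second claim, write $x=(i,z)$ with $i\in\{0,1\}$ and $z\in\{0,1\}^{n-1}$. Put $p=f(0,0)$. The promise is that $f(p,z)=a\oplus k\cdot z$ for some $a$ and $k$, with no other restriction on $f$, and the task is to find $k$. A first query on a computational basis state gives $p$. A second query maps $|p\rangle|\hat0\rangle|\hat1\rangle$ to $\pm|p\rangle|\hat k\rangle|\hat1\rangle$. All the states involved are product states.

The promise contains $0$, every $\delta_{(1,z)}$, the function $\delta_{(0,0)}$, and every $\delta_{(0,0)}\oplus\delta_{(0,z)}$. Thus $E$ contains all functions. By (IV) every flat has at most two points, so a CCP query returns at most one bit. There are $2^{n-1}$ possible values of $k$, and with fewer than $n-1$ queries a uniformly random one is found with probability at most $1/2$. This proves (VI).

One might try to escape these bounds by weakening the notion of a counterpart. A first possibility is to ask that Eq.~(\ref{ccp}) hold only approximately, and only for the input actually used.

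\medskip
(VII) \emph{Let $v$ be a unit vector and $\{b'_j\}$ an orthonormal basis of $\mathcal H\otimes\mathcal K$. Suppose that for each $f\in\mathcal F$ there is an index $j(f)$ with $|\langle b'_{j(f)}|U_fv\rangle|^2\ge2/3$. Then $O(\log(M/\epsilon))$ nonadaptive random reference queries find $j(f)$ with probability at least $1-\epsilon$.}
\medskip

We estimate overlaps by sampling, as in \cite{vdn,svdn}, after first making a short list of candidates. Put $p_x=\|P_xv\|^2$, and for $p_x>0$ put $u_x=U_fP_xv/\sqrt{p_x}$. The vectors $u_x$ are orthonormal, a reference query at $x$ reveals $u_x$, and $U_fv=\sum_x\sqrt{p_x}\,u_x$. Hence
\begin{gather}
\sum_x\sqrt{p_x}\,|\langle b'_{j(f)}|u_x\rangle|>0.8 .
\end{gather}
Call $x$ good if $|\langle b'_{j(f)}|u_x\rangle|\ge1/(4\sqrt M)$. The other $x$ contribute at most $1/4$ to this sum. By the Cauchy-Schwarz and Bessel inequalities, the good $x$ have total probability at least $0.55^2>0.3$ under $p$.

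Draw $r=\lceil4\ln(2/\epsilon)\rceil$ samples $x$ from $p$. For each, list all $j$ with $|\langle b'_j|u_x\rangle|\ge1/(4\sqrt M)$. The list has at most $16Mr$ entries, and it contains $j(f)$ with probability at least $1-\epsilon/2$.

For a fresh sample $x$, the variable $\langle b'_j|u_x\rangle/\sqrt{p_x}$ has mean $\langle b'_j|U_fv\rangle$ and second moment at most $1$. Apply the median-of-means estimator to its real and imaginary parts, using the same samples for every $j$. With $O(\log(Mr/\epsilon))$ samples, all the listed overlaps are estimated within $0.1$, except with probability $\epsilon/2$. The overlap for $j(f)$ has modulus above $0.81$, and all others have modulus below $0.58$. The estimate of largest modulus therefore identifies $j(f)$, which proves (VII).

Taking $\epsilon$ of order $1/T$, we can simulate $T\le M$ queries to such rounded oracles $f\mapsto j(f)$ with $O(T\log M)$ reference queries. Both features of the hypothesis matter. Without a dominant outcome it would cover Simon's subroutine, and with degenerate measurements it would cover the one-query algorithm for Forrelation.

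A second possibility is to replace the basis by a phase space. Let $\mathcal R$ be a set of at most $2^q$ nonzero, pairwise non-proportional operators on $\mathcal H$, not necessarily orthogonal or positive. Suppose that each map $R\mapsto U_fRU_f^\dagger$ permutes $\mathcal R$ up to scalar factors. The induced permutation is a classical oracle on $q$ bits. The action of Clifford oracles on Pauli operators, or on the discrete Wigner phase space in odd dimension \cite{gross}, is of this kind.

\medskip
(VIII) \emph{Every query to such a phase-space oracle can be answered with at most $2(q+1)$ reference queries.}
\medskip

The group $\Gamma$ acts unitarily on the space of operators and permutes its $M^2$ orthogonal blocks $\{P_xQP_y\}$, where $Q$ ranges over all operators. Choose a block in which the queried operator $R$ is nonzero. Under the elements that act as the identity on this block, the images of $R$ are pairwise non-proportional, so there are at most $2^q$ of them. By (\ref{half}), at most $q$ further blocks reduce this orbit to $\{R\}$. An element that is the identity on $\mathcal H_x$ and on $\mathcal H_y$ acts as the identity on the block $(x,y)$. As in the proof of (I), two reference queries per block therefore determine $U_fRU_f^\dagger$.

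It follows that a phase-space oracle solving Simon's problem in $T$ queries has $T(q+1)=\Omega(2^{n/2})$. Johansson and Larsson \cite{jl} solve the problem in $O(n)$ queries to a classical oracle that uses two bits per qubit. Their result stands, but for large $n$ their oracle cannot arise from the action of the unitaries (\ref{std}) on any set of operators in this way.

Our bounds count queries and say nothing about running time. They concern counterparts of a single oracle call. For a general promise, (II) reduces the exact optimization to a finite combinatorial problem, for which we give no efficient algorithm. The re-examination requested in \cite{wc1} does not need one. For every standard or permutation oracle, the usual classical complexity already determines the optimal one within the factors in Eq.~(\ref{main}), and those factors cannot be improved.

\end{document}
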